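\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathcal{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\pp}{\mathsf{p}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ve}{\varepsilon}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\Car}{\operatorname{Car}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}
\title[The extended holomorphic anomaly equation]
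{On the polynomial form of Walcher's extended holomorphic anomaly equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14J32; Secondary 14D07, 14N35, 14J81}

\begin{abstract}
We prove, without any independence assumption, that Walcher's equation is
equivalent to an integrable system of polynomial PDE's for every complete family of
Calabi--Yau threefolds and every admissible normal function. We determine when the
generators are independent, and show that their number is then optimal. For the real
quintic, we show that no rational choice of holomorphic ambiguities makes the genus
zero BPS numbers integral.
\end{abstract}
\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Let $M$ be the complex moduli space of a Calabi--Yau threefold, and let $n=\dim M$.
Bershadsky--Cecotti--Ooguri--Vafa \cite{BCOV} found a recursion for the closed string
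amplitudes on $M$, the holomorphic anomaly equation. For the mirror quintic,
Yamaguchi--Yau \cite{YY} turned it into partial differential equations (PDE's) in a
polynomial ring. Walcher \cite{Wa2} extended the recursion to amplitudes $\F^{(g,h)}$
of genus $g$ with $h$ boundaries. The D-brane enters his equation through a normal
function $\nu$ on $M$.

The open version of Yamaguchi--Yau's result was obtained by Konishi--Minabe
\cite[Theorem 13]{KM} for the real quintic, and by Alim--L\"ange \cite{AL} for any $n$.
Both derive the PDE's by comparing the coefficients of certain $(0,1)$-forms, and both
\emph{assume} that these forms are independent. There are more than $n$ of them, so
this has to mean independence over the ring of generators. Both also differentiate
with respect to the generators, as if there were no relations among them.
Espreafico \cite{Es} has recently expressed the system for the real quintic by
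algebraic vector fields.

More is known in the closed sector. The propagators are coordinates on the space of
splittings of the Hodge filtration, where the equation can be formulated
algebraically \cite{AMSY,Tu}. For the quintic, their holomorphic limits are
algebraically independent \cite{Zu,Mo,ZZ}.

The aim of this article is to remove the assumption from the theorems of
\cite{KM,AL} and to decide when it is true. For any $n$ and any admissible $\nu$ we
prove the following.
\begin{enumerate}
\item[(a)] The PDE's are integrable in a free polynomial ring with $(n+1)(n+4)/2$
variables, and their solutions correspond bijectively to the solutions of Walcher's
equation (Theorem \ref{thm:main}).
\item[(b)] The independence assumption holds if and only if the Weil--Petersson metric
is not locally symmetric and $\nu$ is not torsion. In all cases we find a free set of
generators (Theorem \ref{thm:relations}). The assumption made in \cite{KM} is true
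(Proposition \ref{prop:KM}).
\item[(c)] Under the condition in (b), any one amplitude with $h>0$ and $2g-2+h>0$,
together with its derivatives, generates the field of all $(n+1)(n+4)/2$ variables
(Theorem \ref{thm:minimal}). So this number cannot be lowered.
\end{enumerate}

We apply the PDE's to the BPS numbers $n_d^{(g,h)}$ of the real quintic.
Konishi--Minabe found that their boundary conditions give non-integral numbers for
$(g,h)=(0,7)$ \cite[Remark 17]{KM}. Walcher observed a similar failure for numbers
obtained by localization \cite{Wa3}. We prove that no other choice of rational
holomorphic ambiguities repairs this (Theorem \ref{thm:BPS}). All our results concern
the B-model.

For (a) we use the heat equation of \cite{BCOV,Wi} and its open version
\cite{COY,NW}. The point is that it can be set up before the generators are evaluated.
For (b) and (c) we use monodromy. The dichotomy for the monodromy group in Lemma
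\ref{lem:monodromy}.1 is known, see \cite[\S4.4]{Ce} and \cite[Proposition A.1]{WP};
we include a short proof.

Section 2 recalls special geometry and Walcher's equation. We prove (a) in Section 3,
and (b), (c) in Section 4. Section 5 treats the real quintic. The appendix contains a
computation modulo $7$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Walcher's extended holomorphic anomaly equation}

\subsection{Special K\"ahler geometry}\label{sec:special}
Let $M$ be a smooth connected complex algebraic variety of dimension $n\geq1$. Let $V$
be a polarized integral variation of Hodge structure on $M$ of weight three, with Hodge
numbers $(1,n,n,1)$. We denote its bundle, connection, filtration and polarization by
$\mathcal V$, $\nabla$, $F^\bullet$, $\langle\ ,\ \rangle$. We assume that $\nabla$
induces an isomorphism $T_M\otimes F^3\to F^2/F^3$. A smooth projective family of
Calabi--Yau threefolds with bijective Kodaira--Spencer map gives such data, with
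$\langle a,b\rangle=-\int a\wedge b$.

Let $\nu$ be an admissible normal function, that is, an extension
$0\to V\to E\to\ZZ(-2)\to0$ of admissible variations of mixed Hodge structure. A family
of homologically trivial algebraic curves gives one. The bundle $\mathcal E$ of $E$,
its filtration and its connection are algebraic, and the connection has regular
singularities \cite{Sc,Ka}. Let $\mathcal A\subset\mathcal E$ be the preimage of $1$.
It is an affine bundle modelled on $\mathcal V$.

Small indices run over $1,\dots,n$, the indices $I,J,L$ run over $0,\dots,n$, and
repeated indices are summed. We replace $M$ by an affine neighbourhood of an arbitrary
point, and choose the following algebraic objects: a frame $\partial_1,\dots,\partial_n$
of $T_M$ consisting of commuting vector fields; a generator $\Omega$ of $F^3$; a section
$\ve$ of $\mathcal A\cap F^2\mathcal E$; and a frame $\alpha_I,\beta^I$ of $\mathcal V$
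with
\[
\alpha_0=\Omega,\quad \alpha_i=\nabla_i\Omega,\quad
\langle\alpha_I,\beta^J\rangle=\delta_I^J,\quad \langle\beta^I,\beta^J\rangle=0 .
\]
Then
\begin{equation}\label{eq:GM}
\begin{split}
&\nabla_i\alpha_J=a_{iJ}^L\alpha_L+C_{iJL}\beta^L,\qquad
\nabla_i\beta^J=b_i^{JL}\alpha_L-a_{iL}^J\beta^L,\\
&\nabla_i\ve=\rho_i^L\alpha_L+\sigma_{iL}\beta^L,
\end{split}
\end{equation}
with coefficients in the ring $\CC[M]$ of regular functions. Here $a_{i0}^L=\delta_i^L$,
$b_i^{JL}=b_i^{LJ}$, and $C_{ijk}=-\langle\Omega,\nabla_i\nabla_j\nabla_k\Omega\rangle$ is
the Yukawa coupling. By Griffiths transversality, $C$ and $\sigma$ are symmetric, and
their components with an index $0$ vanish.

Put $e^{-K}=-\sqrt{-1}\langle\Omega,\overline\Omega\rangle$ and
$G_{i\bar j}=\partial_i\partial_{\bar j}K$. Let $\Gamma_{ij}^k$ be the Christoffel symbols
of this Weil--Petersson metric. The Hermitian connection $D$ acts on tensors with values
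in $(F^3)^{w}$ by the Levi-Civita connection plus $-w\,\partial_iK$. The sections
$\Omega_j=\nabla_j\Omega+(\partial_jK)\Omega$ form a frame of $H^{2,1}$, and they identify
$H^{2,1}$ isometrically with $T_M\otimes F^3$. Hence
\begin{equation}\label{eq:special}
\nabla_i\Omega_j\equiv(\Gamma_{ij}^k-\delta_j^k\partial_iK)\Omega_k \mod H^{1,2}.
\end{equation}

The affine bundle $\mathcal A\cap F^2\mathcal E$ has a unique real section $\hat\ve$. The
disk amplitude is $\Delta_{ij}=-\langle\Omega,\nabla_i\nabla_j\hat\ve\rangle$. We
set\footnote{Walcher's equation is unchanged if every quantity with $h$ boundaries is
multiplied by $c^h$, and the constant $N$ below by $c^2$. The choice
$c=e^{-\pi\sqrt{-1}/4}$ removes the factor $\sqrt{-1}$ and gives the convention of
\cite{Wa2,KM}. Our results are insensitive to this rescaling.}
\[
\bar C_{\bar i}^{jk}=e^{2K}G^{j\bar l}G^{k\bar m}\,\overline{C_{ilm}},\qquad
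\Delta_{\bar i}^j=\sqrt{-1}\,e^KG^{j\bar k}\,\overline{\Delta_{ik}} .
\]

\subsection{Propagators and terminators}

\begin{definition}
A \emph{flag} at $z\in M$ is a triple $(\ell,\Lambda,A)$, where
$\Lambda\subset\mathcal V_z$ is a Lagrangian subspace, $\ell\subset\Lambda$ is a line, and
$A\subset\mathcal A_z$ is an affine subspace with direction $\Lambda$. It is a
\emph{splitting} if $\Lambda\cap F^2=0$ and $\ell\not\subset F^1$. The splittings at $z$
form an affine space with coordinates $S^{IJ}=S^{JI}$, $\Delta^I$, $K_j$, defined by
\[
\hat\beta^I=\beta^I+S^{IJ}\alpha_J\in\Lambda,\qquad
\hat\ve=\ve-\Delta^I\alpha_I\in A,\qquad
\lambda=\hat\beta^0-K_j\hat\beta^j\in\ell .
\]
\end{definition}

The \emph{conjugate splitting} is
$(\overline{F^3},\overline{F^2},\mathcal A\cap\overline{F^2\mathcal E})$. Its coordinates are
real analytic functions on $M$, which we call the \emph{generators}. A
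\emph{holomorphic limit} is a local flat family of splittings. Put
\[
\gamma_{iJ}^L=a_{iJ}^L-C_{iJk}S^{kL},\qquad
\Delta_{IJ}=\sigma_{IJ}-C_{IJk}\Delta^k,\qquad
\kappa_j^I=\delta_j^I+K_j\delta_0^I .
\]

\begin{lemma}\label{lem:derivatives}
1. For the conjugate splitting and for any holomorphic limit,
\begin{equation}\label{eq:frame}
\nabla_i\alpha_J=\gamma_{iJ}^L\alpha_L+C_{iJL}\hat\beta^L,\quad
\nabla_i\hat\beta^J=-\gamma_{iL}^J\hat\beta^L,\quad
\nabla_i\hat\ve=\Delta_{iL}\hat\beta^L,
\end{equation}
\begin{equation}\label{eq:der}
\begin{split}
\partial_iS^{IJ}&=C_{ikl}S^{Ik}S^{Jl}-a_{iL}^IS^{LJ}-a_{iL}^JS^{IL}-b_i^{IJ},\\
\partial_i\Delta^I&=\rho_i^I-a_{iL}^I\Delta^L-\Delta_{ik}S^{kI},
\end{split}
\end{equation}
and $\partial_iK_j=K_iK_j+\gamma_{ij}^kK_k-\gamma_{ij}^0$.
\\
2. For the conjugate splitting, $\hat\ve$ and $\Delta_{ij}$ are those of
\S\ref{sec:special}, $K_j=\partial_jK$,
$\Gamma_{ij}^k=\gamma_{ij}^k+\delta_i^kK_j+\delta_j^kK_i$, and
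\begin{equation}\label{eq:delbar}
\partial_{\bar i}S^{IJ}=\bar C_{\bar i}^{jk}\kappa_j^I\kappa_k^J,\qquad
\partial_{\bar i}\Delta^I=\Delta_{\bar i}^j\kappa_j^I .
\end{equation}
\end{lemma}

\begin{proof}
1. In both cases the flag is antiholomorphic in a flat frame. So
$\nabla_i\hat\beta^J,\nabla_i\hat\ve\in\Lambda$ and $\nabla_i\lambda\in\ell$. A vector of
$\Lambda$ is determined by its $\beta$-components. With \eqref{eq:GM}, this gives
\eqref{eq:frame} and $\nabla_i\lambda=K_i\lambda$. The remaining components give the other
formulas.

2. The vector $\hat\ve$ is the only point of
$\mathcal A\cap F^2\mathcal E\cap\overline{F^2\mathcal E}$, so it is real. The two
definitions of $\Delta_{ij}$ both equal $\langle\alpha_j,\nabla_i\hat\ve\rangle$. Since
$\langle\Omega,\lambda\rangle=1$, we have $\lambda=-\sqrt{-1}e^K\overline\Omega$. Hence
$K_j=\partial_jK$ and $\Omega_j=\kappa_j^I\alpha_I$. The formula for $\Gamma$ follows from
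\eqref{eq:special} and \eqref{eq:frame}. Comparing components in
$\nabla_{\bar i}\lambda=-\sqrt{-1}e^K\overline{\Omega_i}$ gives
\[
\partial_{\bar i}S^{0J}=K_j\partial_{\bar i}S^{jJ},\qquad
\hat\beta^j=\sqrt{-1}\,e^KG^{j\bar k}\,\overline{\Omega_k}.
\]
Now conjugate the relations $\nabla_i\Omega_j\equiv C_{ijk}\hat\beta^k$ (mod $F^2$) and
$\nabla_i\hat\ve=\Delta_{ik}\hat\beta^k$. As $\nabla_{\bar i}\hat\beta^j\in F^2$, we get
$\nabla_{\bar i}\hat\beta^j=\bar C_{\bar i}^{jk}\Omega_k$ and
$\nabla_{\bar i}\hat\ve=-\Delta_{\bar i}^j\Omega_j$. This proves \eqref{eq:delbar}.
\end{proof}

Thus $S^{jk}$, $-S^{0j}$, $\frac12S^{00}$, $\Delta^j$, $-\Delta^0$ are a choice of the
shifted propagators and terminators of \cite[\S2.4]{AL}.

A function on $M$ has \emph{moderate growth} if it is bounded by a polynomial in the
absolute values of affine coordinates. A holomorphic function of moderate growth is
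regular.

\begin{lemma}\label{lem:growth}
The generators, $e^{K}$ and $G^{j\bar k}$ have moderate growth.
\end{lemma}

\begin{proof}
The matrix of the Hodge metric in an algebraic frame, and its inverse, have moderate
growth \cite{Sc,CKS}. So do the projections to the $H^{p,q}$, which are obtained from
$F^\bullet$ by orthogonalization. This treats everything except $\Delta^I$. On a sector at
infinity, choose a flat real section $\ve_0$ of $\mathcal A$. Then $\ve-\ve_0$ has moderate
growth, as $\nabla$ is regular singular. If $v$ is its component in $\overline{F^2}$, then
$\hat\ve=\ve_0+v+\bar v$.
\end{proof}

\subsection{Extended holomorphic anomaly equation}
We write $w=2g-2+h$. The amplitude $\F^{(g,h)}$ is a section of $(F^3)^w$, which we
trivialize by $\Omega$. Lower indices denote covariant derivatives. By convention
$\F_j^{(0,0)}=\F_j^{(0,1)}=0$ and $\F_{jk}^{(0,1)}=\Delta_{jk}$, and terms with $g<0$ or
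$h<0$ vanish.

Let $U\subset M$ be a connected open set in the classical topology. The one-loop anomaly
equations of \cite{BCOV,Wa2} have on $U$ the general solution \cite[\S2.2]{AL}
\begin{equation}\label{eq:oneloop}
\begin{split}
\F_i^{(1,0)}&=\tfrac12C_{ijk}S^{jk}+f_i^{(1,0)}+\big(1-\tfrac{\chi}{24}\big)K_i,\\
\F_i^{(0,2)}&=\tfrac12C_{ijk}\Delta^j\Delta^k-\sigma_{ij}\Delta^j+f_i^{(0,2)}+\tfrac N2K_i,
\end{split}
\end{equation}
with holomorphic $f_i^{(1,0)},f_i^{(0,2)}$. The constants $\chi,N\in\CC$ are arbitrary. A
one-loop amplitude is locally the derivative of a function, so that
$\partial_i\F_j=\partial_j\F_i$. We fix such amplitudes \eqref{eq:oneloop}; see Remark
\ref{rem:oneloop} for their existence. Walcher's equation is, for $w>0$,
\begin{equation}\label{eq:EHAE}
\partial_{\bar i}\F^{(g,h)}=\frac12\bar C_{\bar i}^{jk}\Big(\F_{jk}^{(g-1,h)}
+\sum_{\substack{g_1+g_2=g\\h_1+h_2=h}}\F_j^{(g_1,h_1)}\F_k^{(g_2,h_2)}\Big)
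-\Delta_{\bar i}^j\F_j^{(g,h-1)} .
\end{equation}
We write $(g',h')<(g,h)$ if $g'\leq g$, $h'\leq h$ and the pairs differ. Only such
$(g',h')$ contribute to the right hand side.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Polynomiality and PDE's for $\F^{(g,h)}$}

\subsection{The polynomial ring}
Let $\cO$ be a ring of holomorphic functions on $U$ which contains $\CC[M]$,
$f_i^{(1,0)}$, $f_i^{(0,2)}$ and is stable under the $\partial_i$. Consider the ring
\[
\cR=\cO[S^{IJ},\Delta^I]
\]
in $(n+1)(n+4)/2$ \emph{indeterminates}. We extend $\partial_i$ to a derivation of $\cR$
by \eqref{eq:der}. Substitution of the generators defines a map
$\ev:\cR\to C^\infty(U)$ which commutes with $\partial_i$. It need not be injective.

\begin{definition}\label{def:P}
Let $P^{(g,h)}\in\cR$ be given for $w>0$. Define $P_I^{(g,h)},P_{IJ}^{(g,h)}\in\cR$ as
follows; we omit the superscript.\\
(i) For $w>0$, $P_0=-wP$ and $P_i=\partial_iP$.\\
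(ii) For $w=0$, write the expression \eqref{eq:oneloop} as $P_i+K_iP_0$, where $P_0$ is
$1-\frac\chi{24}$ or $\frac N2$.\\
(iii) For $w\geq0$, $P_{0J}=-(w+1)P_J$ and $P_{iJ}=\partial_iP_J-\gamma_{iJ}^LP_L$.\\
(iv) For $w<0$, $P_I=0$. Moreover $P_{IJ}^{(0,0)}=0$ and $P_{IJ}^{(0,1)}=\Delta_{IJ}$.
\end{definition}

Let $d$ be the $\cO$-linear exterior derivative in the variables $S^{IJ},\Delta^I$. Put
\begin{equation}\label{eq:Theta}
\Theta^{(g,h)}=\frac12\Big(P_{IJ}^{(g-1,h)}
+\sum_{\substack{g_1+g_2=g\\h_1+h_2=h}}P_I^{(g_1,h_1)}P_J^{(g_2,h_2)}\Big)dS^{IJ}
-P_I^{(g,h-1)}d\Delta^I .
\end{equation}
The system of PDE's is $dP^{(g,h)}=\Theta^{(g,h)}$. We first show that it is integrable.

\subsection{Integrability}
Introduce variables $\hbar,\mu,x^I$, and put $y^I=\delta_0^I+x^I$ and
$\pp_I=\partial/\partial y^I$. Define
\begin{align*}
\sD_0&=-2\hbar\partial_\hbar-\mu\partial_\mu-y^L\pp_L,&
U_0&=P_0^{(1,0)}+\frac{\mu^2}{\hbar}P_0^{(0,2)},\\
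\sD_i&=\partial_i-\gamma_{iJ}^Ly^J\pp_L,&
U_i&=\frac{C_{ijk}y^jy^k}{2\hbar}+\frac\mu\hbar\Delta_{ij}y^j
+P_i^{(1,0)}+\frac{\mu^2}{\hbar}P_i^{(0,2)},\\
\sH&=d-\sQ,&
\sQ&=\frac\hbar2dS^{IJ}\pp_I\pp_J-\mu\,d\Delta^I\pp_I .
\end{align*}
On differential forms, $\partial_i$ acts as the derivation commuting with $d$.

\begin{lemma}\label{lem:commute}
We have $[\sD_I,\sD_J]=0$, $\sD_IU_J=\sD_JU_I$ and $[\sH,\sD_I+U_I]=0$.
\end{lemma}

\begin{proof}
Give $\hbar,\mu,y^I$ the degrees $2,1,1$. Then $-\sD_0$ is the Euler operator, and
$\sD_i$, $U_I$, $\sH$ have degree zero. Also $U_0$ has constant coefficients. This proves
all statements involving the index $0$.

Extend $\nabla_i$ to $\cR\otimes\mathcal E$ by the Leibniz rule. The relations
\eqref{eq:frame} hold there, because they are equivalent to \eqref{eq:der}. The operator
$[\nabla_i,\nabla_j]=[\partial_i,\partial_j]\otimes1$ sends $\hat\beta^I$ to
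$([\partial_i,\partial_j]S^{IJ})\alpha_J$ and $\hat\ve$ to
$-([\partial_i,\partial_j]\Delta^J)\alpha_J$. By \eqref{eq:frame} these vectors lie in the
span of the $\hat\beta^L$, so they vanish. Hence the $\partial_i$ commute on $\cR$, and the
connection \eqref{eq:frame} is flat over $\cR$. Its flatness says that $[\sD_i,\sD_j]=0$,
and that $\sD_i(C_{jkl}y^ky^l)$ and $\sD_i(\Delta_{jk}y^k)$ are symmetric in $i,j$.

For the one-loop terms, note that
\begin{equation}\label{eq:potentials}
\begin{split}
2\big(P_i^{(1,0)}-f_i^{(1,0)}\big)&=a_{iL}^L-\gamma_{iL}^L,\\
2\big(P_i^{(0,2)}-f_i^{(0,2)}\big)&=\langle\hat\ve-\ve,\nabla_i(\hat\ve+\ve)\rangle .
\end{split}
\end{equation}
The trace $\gamma_{iL}^L$ of a flat connection is closed. The curl of the second line is
$-2\langle\nabla_i\ve,\nabla_j\ve\rangle$, since
$\langle\nabla_i\hat\ve,\nabla_j\hat\ve\rangle=0$. So in both cases
$\partial_iP_j-\partial_jP_i$ lies in $\cO$. Its evaluation is
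$\partial_i\F_j-\partial_j\F_i=0$, so it is zero. Thus $\sD_iU_j=\sD_jU_i$.

Finally, \eqref{eq:der} gives
\[
\partial_i\,dS^{IJ}=-\gamma_{iL}^IdS^{LJ}-\gamma_{iL}^JdS^{IL},\qquad
\partial_i\,d\Delta^I=-\gamma_{iL}^Id\Delta^L-\Delta_{ik}dS^{kI}.
\]
Using this we compute
\begin{align*}
[d,\sD_i]&=C_{ijk}y^j\,dS^{kL}\pp_L,\qquad\qquad
[\sQ,\sD_i]=-\mu\Delta_{ik}\,dS^{kL}\pp_L,\\
[d,U_i]&=\tfrac12C_{ijk}dS^{jk}-\tfrac\mu\hbar(C_{ijk}y^j+\mu\Delta_{ik})\,d\Delta^k,\\
[\sQ,U_i]&=[d,U_i]+(C_{ijk}y^j+\mu\Delta_{ik})\,dS^{kL}\pp_L .
\end{align*}
Therefore $[d,\sD_i+U_i]=[\sQ,\sD_i+U_i]$.
\end{proof}

The operator $\sD_I+\partial/\partial x^I$ preserves the degree in $x$. By Lemma
\ref{lem:commute} and the formal Frobenius theorem, the equations
\begin{equation}\label{eq:Phi}
\sD_I\Phi+U_I=0,\qquad
\Phi=\sum_{g,h\geq0}\hbar^{g-1}\mu^h\Phi^{(g,h)},\quad \Phi^{(g,h)}\in\cR[[x]],
\end{equation}
have a unique solution such that $\Phi^{(g,h)}(0)$ is $P^{(g,h)}$ for $w>0$ and is $0$ for
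$w\leq0$. Let $P^{(g,h)}_{I_1\dots I_m}$ be the derivatives of $\Phi^{(g,h)}$ at $x=0$. By
\eqref{eq:Phi}, they vanish for $w+m\leq0$, they agree with Definition \ref{def:P} for
$m\leq2$, and $P^{(0,0)}_{IJL}=C_{IJL}$. For $w+m>0$ they satisfy
\begin{equation}\label{eq:recursion}
\begin{split}
P_{0I_1\dots I_m}&=-(w+m)P_{I_1\dots I_m},\\
P_{iI_1\dots I_m}&=\partial_iP_{I_1\dots I_m}-\sum_{r=1}^m\gamma_{iI_r}^LP_{I_1\dots L\dots I_m}.
\end{split}
\end{equation}

\begin{lemma}\label{lem:closed}
Let $2g-2+h>0$. Suppose that $dP^{(g',h')}=\Theta^{(g',h')}$ for all $(g',h')<(g,h)$ with
$2g'-2+h'>0$. Then $d\Theta^{(g,h)}=0$.
\end{lemma}

\begin{proof}
Give $\hbar,\mu,x^I$ the degrees $2,1,1$. Then $\Phi$ has only terms of positive degree,
finitely many in each degree, so $e^\Phi$ is defined. Put
\[
\Xi=e^{-\Phi}\sH e^\Phi
=d\Phi-\frac\hbar2(\pp_I\pp_J\Phi+\pp_I\Phi\,\pp_J\Phi)\,dS^{IJ}+\mu\,\pp_I\Phi\,d\Delta^I,
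\]
and let $\Xi^{(g',h')}$ be the coefficient of $\hbar^{g'-1}\mu^{h'}$. Its value at $x=0$ is
$dP^{(g',h')}-\Theta^{(g',h')}$ if $2g'-2+h'>0$, and is zero otherwise.

By \eqref{eq:Phi}, $\sD_I+U_I$ kills $e^\Phi$. By Lemma \ref{lem:commute} it also kills
$\sH e^\Phi$, so $\sD_I\Xi=0$. Hence $\Xi^{(g',h')}$ vanishes identically as soon as it
vanishes at $x=0$. So $\Xi^{(g',h')}=0$ for all $(g',h')<(g,h)$.

Next, $\sH^2=0$ gives $\sH(\Xi e^\Phi)=0$, that is,
\[
d\Xi=\frac\hbar2dS^{IJ}\wedge(\pp_I\pp_J\Xi+2\,\pp_I\Phi\,\pp_J\Xi)
-\mu\,d\Delta^I\wedge\pp_I\Xi .
\]
Take the coefficient of $\hbar^{g-1}\mu^h$ at $x=0$. Since $P_I^{(0,0)}=0$, the right hand
side involves only $\Xi^{(g',h')}$ with $(g',h')<(g,h)$. The left hand side is
$-d\Theta^{(g,h)}$.
\end{proof}

\subsection{Rewriting the equation \eqref{eq:EHAE}}

\begin{theorem}\label{thm:main}
Let $V$ and $\nu$ be as in \S\ref{sec:special}. Consider the system of PDE's
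\begin{equation}\label{eq:PDE}
dP^{(g,h)}=\Theta^{(g,h)}\qquad(2g-2+h>0)
\end{equation}
for $P^{(g,h)}\in\cR$, where $\Theta^{(g,h)}$ is given by \eqref{eq:Theta}.
\\
1. For any $f^{(g,h)}\in\cO$, it has a unique solution with
$P^{(g,h)}|_{S=\Delta=0}=f^{(g,h)}$.
\\
2. Let $\cO$ be the ring of all holomorphic functions on $U$. Then
$\F^{(g,h)}=\ev P^{(g,h)}$ defines a bijection from the solutions of \eqref{eq:PDE} to the
$C^\infty$ solutions of \eqref{eq:EHAE} on $U$.
\\
3. Let moreover $U=M$ and $f_i^{(1,0)},f_i^{(0,2)}\in\CC[M]$. Then the solutions in
$\CC[M][S^{IJ},\Delta^I]$ correspond exactly to the solutions of \eqref{eq:EHAE} of
moderate growth.
\end{theorem}

\begin{proof}
Part 1 follows by induction from Lemma \ref{lem:closed} and the Poincar\'e lemma for
polynomial forms.

Let $P^{(g,h)}\in\cR$ be arbitrary and $\F^{(g,h)}=\ev P^{(g,h)}$; we now omit $\ev$. By
Definition \ref{def:P}, $\F_j=\kappa_j^JP_J$. From \eqref{eq:special} and \eqref{eq:frame},
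\[
\partial_i\kappa_j^L+\gamma_{iJ}^L\kappa_j^J=(\Gamma_{ij}^k-K_i\delta_j^k)\kappa_k^L .
\]
Hence, for $w\geq0$,
\[
\F_{ij}=\kappa_j^J\big(\partial_iP_J-\gamma_{iJ}^LP_L-(w+1)K_iP_J\big)
=\kappa_i^I\kappa_j^JP_{IJ}.
\]
The same formula holds for $(g,h)=(0,1)$. By \eqref{eq:delbar}, the right hand side of
\eqref{eq:EHAE} is therefore obtained from $\Theta^{(g,h)}$ by the substitution
$dS^{IJ}\mapsto\partial_{\bar i}S^{IJ}$, $d\Delta^I\mapsto\partial_{\bar i}\Delta^I$. The left
hand side is obtained in the same way from $dP^{(g,h)}$. So \eqref{eq:PDE} implies
\eqref{eq:EHAE}.

Conversely, let $\F^{(g,h)}$ solve \eqref{eq:EHAE}, and suppose that $P^{(g',h')}$ has been
found for $(g',h')<(g,h)$. By Lemma \ref{lem:closed} there is a unique $\hat P\in\cR$
without constant term such that $d\hat P=\Theta^{(g,h)}$. By the preceding paragraph,
$f^{(g,h)}=\F^{(g,h)}-\ev\hat P$ is holomorphic. Then $\hat P+f^{(g,h)}$ is the only
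primitive of $\Theta^{(g,h)}$ which evaluates to $\F^{(g,h)}$. This proves part 2.

In part 3, $\hat P$ has regular coefficients by induction. By Lemma \ref{lem:growth},
$\F^{(g,h)}$ has moderate growth if and only if $f^{(g,h)}$ is regular.
\end{proof}

We call the $f^{(g,h)}$ the holomorphic ambiguities.

\begin{proposition}\label{prop:degree}
Suppose that $C_{ijk}$ is not identically zero. For any solution of \eqref{eq:PDE},
$P^{(g,h)}$ has total degree exactly $3g-3+2h$. It involves the variables $\Delta^I$ if and
only if $h>0$.
\end{proposition}

\begin{proof}
The derivation $\partial_i$ raises the degree by at most one. By induction, $P$, $P_I$,
$P_{IJ}$ have degree at most $3g-3+2h+m$, where $m=0,1,2$ is the number of indices. Clearly
$P^{(g,0)}$ does not involve $\Delta^I$.

Choose a point of $U$ and a vector $v$ with $v^0=0$ and $C_{ijk}v^iv^jv^k=1$ there. Take
the parts of degree $3g-3+2h+m$ of $P$, $v^iP_i$, $v^iv^jP_{ij}$ at this point. Let
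$p,p_1,p_2$ be their restrictions to the plane $S^{IJ}=\xi v^Iv^J$, $\Delta^I=-\eta v^I$.
By \eqref{eq:der}, the part of $v^i\partial_i$ which raises the degree is $\cO$-linear and
restricts to $X=\xi(\xi\partial_\xi+\eta\partial_\eta)$. Thus $p_1=Xp$ for $w>0$,
$p_2=(X+\xi)p_1$ for $w\geq0$, $p_1^{(1,0)}=\xi/2$ and $p_1^{(0,2)}=\eta^2/2$. The system
gives
\[
2\partial_\xi p^{(g,0)}=p_2^{(g-1,0)}+\sum_{g_1+g_2=g}p_1^{(g_1,0)}p_1^{(g_2,0)},\qquad
\partial_\eta p^{(g,h)}=p_1^{(g,h-1)} .
\]
By the first equation, $p^{(g,0)}$ is a positive multiple of $\xi^{3g-3}$. The operator $X$
is injective in positive degree. So the second equation shows, by induction on $h$, that
$\partial_\eta p^{(g,h)}\neq0$ for $h>0$.
\end{proof}

\begin{remark}\label{rem:oneloop}
One-loop amplitudes with regular $f_i$ exist after shrinking $M$ around any given point.
By \eqref{eq:potentials} one may take $f_i^{(1,0)}=-\frac12a_{iL}^L$, and $f_i^{(0,2)}$ has
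to be a primitive of the closed $2$-form $\langle\nabla_i\ve,\nabla_j\ve\rangle$. This form
represents a multiple of the self-pairing of $[\nu]\in H^1(M,V)$, which is a rational class
of type $(1,1)$. By the Lefschetz theorem it is a divisor class, so it vanishes Zariski
locally. The algebraic de Rham theorem then gives a regular primitive.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Independence of the generators}

\subsection{Monodromy}
Let $\bG\subset Sp(V_\CC)\ltimes V_\CC$ be the identity component of the Zariski closure of
the monodromy group of $E$. Let $\bG_V$ be its image in $Sp(V_\CC)$. Locally on $M$, the
group $\bG$ acts on $\mathcal E$ by flat automorphisms.

\begin{lemma}\label{lem:monodromy}
1. If $D_iC_{jkl}$ is not identically zero, then $\bG_V=Sp(V_\CC)$.
\\
2. If $\nu$ is not torsion, then $\bG$ contains all translations.
\end{lemma}

\begin{proof}
After a finite \'etale base change, the Zariski closure is connected. We use three known
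facts. The group $\bG_V$ is semisimple \cite{De,Sc}. The monodromy invariants of an
admissible variation form a constant subvariation \cite{Sc,SZ}. The group $\bG$ is normal
in the generic Mumford--Tate group of $E$ \cite[\S5, Theorem 1]{An}.

1. Write $\nabla=\nabla^H+\vartheta+\bar\vartheta$, where $\nabla^H$ preserves the Hodge
decomposition and $\vartheta$ is the Higgs field. As $\bG_V$ is semisimple, its Lie algebra
$\fg$ is the annihilator of the global flat tensors. The Hodge components of such tensors
are flat, and hence are killed by $\vartheta$. So at each point $\fg=\bigoplus\fg^k$ is
graded by Hodge type, is stable under conjugation, and has $\vartheta_i\in\fg^{-1}$.
Moreover $\nabla^H$ preserves $\fg^{-1}$.

The covariant derivative $D_i\vartheta_j$ thus lies in $\fg^{-1}$, and it kills $\Omega$ by
\eqref{eq:special}. Since
$C_{jkl}=-\langle\Omega,\vartheta_j\vartheta_k\vartheta_l\Omega\rangle$, it is not
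identically zero. So at some point there is $0\neq B\in\fg^{-1}$ with $B\Omega=0$.

Identify $\mathfrak{sp}(V_\CC)$ with $\Sym^2V_\CC$ and its Poisson bracket. Then
$B\in\Sym^2H^{1,2}$, and $\vartheta_i$ is a nonzero multiple of $\overline\Omega\,\Omega_i$
modulo $\Sym^2H^{1,2}$. For suitable $i,j$, the element $[\vartheta_i,[\vartheta_j,B]]$ is a
nonzero multiple of $\overline\Omega{}^2$. Hence $\fg$ contains $\overline\Omega{}^2$,
$\Omega^2$ and $\Omega\overline\Omega$. Bracketing these with the $\vartheta_i$ and
conjugating, we find $\Omega v,\overline\Omega v\in\fg$ for all $v\in H^{2,1}\oplus H^{1,2}$.
The brackets $[\Omega v,\overline\Omega v']$ give all $vv'$. So $\fg=\Sym^2V_\CC$.

2. In a decomposition of the variation $V_{\mathbb Q}$, one summand contains $F^3$, hence
$F^2$ and $\overline{F^2}$. So $V_{\mathbb Q}$ is irreducible. As it is not constant, it has no
monodromy invariants. By normality, the translations in $\bG$ form a subvariation of $V$.
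Suppose that it is zero. Then $\bG\cong\bG_V$ is semisimple, so it fixes a point of
$\mathcal A$. The invariants of $E_{\mathbb Q}$ then form a subvariation which maps
isomorphically to $\mathbb Q(-2)$. Thus $\nu$ is torsion.
\end{proof}

\begin{lemma}\label{lem:transport}
Let $e_1,\dots,e_r$ be local sections of $\mathcal E$ killed by all $\nabla_i$. Let $\Psi$ be
a polynomial in their components in the frame $\alpha_I,\beta^I,\ve$. Assume that its
coefficients are sums of products of regular functions and antiholomorphic functions. If
$\Psi(e_1,\dots,e_r)=0$, then $\Psi(\mathbf ge_1,\dots,\mathbf ge_r)=0$ for all
$\mathbf g\in\bG$.
\end{lemma}

\begin{proof}
The components are $\Pi(z)c_a(\bar z)$, where $\Pi$ is a fundamental matrix of $\nabla$ and
the $c_a$ are antiholomorphic. The function $\Psi(z,\bar\zeta;\Pi(z)c_a(\bar\zeta))$ is
holomorphic in $(z,\bar\zeta)$ and vanishes for $\zeta=z$, so it is zero. Fix $\zeta$ and
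continue $z$ along a loop. This replaces $\Pi$ by $\Pi\mathbf g$, where $\mathbf g$ is the
monodromy. The resulting identity is polynomial in $\mathbf g$, so it holds on $\bG$.
\end{proof}

The sections in Lemma \ref{lem:transport} are stable under $\nabla_{\bar i}$. After clearing
denominators, we obtain the following. Let $\mathbf x$ be the conjugate splitting or a
holomorphic limit. Then a polynomial relation over $\CC[M]$ among the coordinates of
$\mathbf x$ and their $\bar\partial$-derivatives also holds for $\mathbf{gx}$, wherever
$\mathbf{gx}$ is a splitting.

\subsection{Relations among the generators}
Let $\mathcal G\subset C^\infty(M)$ be the $\CC[M]$-algebra generated by
$S^{IJ},\Delta^I,K_j$. The assumption of \cite[\S2.4]{AL} is the independence of the forms
\begin{equation}\label{eq:forms}
\bar\partial S^{jk}\ \ (j\leq k),\qquad \bar\partial\Delta^j,\qquad \bar\partial K_j .
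\end{equation}
We call $M$ \emph{symmetric} if its Weil--Petersson metric is locally symmetric. An example
is the moduli space of the Enriques Calabi--Yau threefold.

\begin{theorem}\label{thm:relations}
1. $M$ is symmetric if and only if $\bG_V\neq Sp(V_\CC)$.
\\
2. $\mathcal G$ is a polynomial ring over $\CC[M]$, freely generated as follows.
\[
\begin{array}{|l|c|c|}\hline
&\nu\text{ not torsion}&\nu\text{ torsion}\\\hline
M\text{ not symmetric}&S^{IJ},\ \Delta^I,\ K_j&S^{IJ},\ K_j\\
M\text{ symmetric}&\Delta^I,\ K_j&K_j\\\hline
\end{array}
\]
3. The forms \eqref{eq:forms} are linearly independent over $\mathcal G$ if and only if $M$ is
not symmetric and $\nu$ is not torsion. In this case the coordinates of any holomorphic
limit are also algebraically independent over $\CC(M)$.
\end{theorem}

\begin{proof}
We first prove the theorem with ``symmetric'' replaced by ``$DC=0$''.

The $K_j$ are algebraically independent over the holomorphic functions, because
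$G^{j\bar i}\partial_{\bar i}$ acts as $\partial/\partial K_j$. Suppose $DC=0$. Then the symmetric
tensor $T^{jkl}=G^{l\bar i}\bar C_{\bar i}^{jk}$ is holomorphic, and
\begin{equation}\label{eq:dependent}
\bar\partial S^{jk}=T^{jkl}\,\bar\partial K_l .
\end{equation}
By \eqref{eq:delbar}, the functions
\[
S^{jk}-T^{jkl}K_l,\qquad S^{0j}-\tfrac12T^{jkl}K_kK_l,\qquad
S^{00}-\tfrac13T^{jkl}K_jK_kK_l
\]
are holomorphic. They and $T^{jkl}$ are regular by Lemma \ref{lem:growth}. So
$S^{IJ}\in\CC[M][K_j]$.

Suppose $\bG_V=Sp(V_\CC)$. This group is transitive on the pairs $(\ell,\Lambda)$. By Lemma
\ref{lem:transport}, a relation among $S^{IJ},K_j$ holds for all values of these variables,
so it is trivial. In particular $DC\neq0$. Together with Lemma \ref{lem:monodromy}, this
proves part 1.

If $\nu$ is torsion, then $\hat\ve$ is flat, so $\Delta^I$ is holomorphic and hence regular.
If not, the translations in $\bG$ shift $\Delta^I$ arbitrarily and fix $S^{IJ},K_j$. So the
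$\Delta^I$ are algebraically independent over $\CC[M][S^{IJ},K_j]$. This proves part 2. The
last sentence of part 3 follows in the same way, since $Sp(V_\CC)\ltimes V_\CC$ is transitive
on flags.

The ``only if'' in part 3 follows from \eqref{eq:dependent} and from
$\bar\partial\Delta^j=0$. Assume now $\bG=Sp(V_\CC)\ltimes V_\CC$. Write
$\pi=(S^{jk},\Delta^j,K_j)$, and consider a relation $X\cdot\bar\partial\pi=0$, where $X$ is a
vector of polynomials in the coordinates. Fix $z\in M$. We use two subgroups of $\bG$ which
act on the splittings at $z$.

The first is $GL_n$, acting on the $\alpha_j$ and dually on the $\beta^j$, and fixing
$\alpha_0,\beta^0,\ve$. It acts on $\pi$ by the representation
$\varrho=\Sym^2\CC^n\oplus\CC^n\oplus(\CC^n)^*$.

The second consists of the elements which preserve $F^\bullet\mathcal E_z$ and act trivially
on $\operatorname{Gr}_F\mathcal V_z$. It is transitive on splittings. It acts on $\pi$ by
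translations, because $\pi$ is read off from $\hat\beta^j$, $\hat\ve$ modulo $F^3$ and from
$\lambda$ modulo $F^2$.

By Lemma \ref{lem:transport} we get
\[
X(z,\mathbf x')\cdot\varrho(\mathbf g)\,\partial_{\bar i}\pi(z)=0
\]
for every splitting $\mathbf x'$ at $z$ and every $\mathbf g\in GL_n$. The three summands of
$\varrho$ are irreducible, and scalars act on them with the distinct weights $2,1,-1$. So $X=0$,
provided that each of the three parts of $\bar\partial\pi$ is nonzero at a general $z$. This is
clear for $K_j$. It holds for $S^{jk}$ because $C\neq0$. If it failed for $\Delta^j$, then
$\Delta_{ij}=0$, and the real section $\hat\ve$ would be flat and hence fixed by $\bG$. This is
impossible, and part 3 follows.

It remains to show that $M$ is symmetric if and only if $DC=0$ (cf.\ \cite{CV}). By Lemma
\ref{lem:derivatives}, the curvature is
$\partial_{\bar l}\Gamma_{ij}^k=\delta_i^kG_{j\bar l}+\delta_j^kG_{i\bar l}-C_{ijm}\bar C_{\bar l}^{mk}$,
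and $D_r\bar C_{\bar l}^{mk}=0$. So $M$ is symmetric if and only if
$(D_rC_{ijm})\,\bar\partial S^{mk}=0$. This holds if $DC=0$. If $DC\neq0$, the argument above with
$\Delta^I$ omitted shows that the $\bar\partial S^{jk}$ are independent over
$\CC[M][S^{IJ},K_j]$. This ring contains $D_rC_{ijm}$, so $M$ is not symmetric.
\end{proof}

\subsection{The number of generators}

\begin{theorem}\label{thm:minimal}
Assume that $M$ is not symmetric and $\nu$ is not torsion. Take a solution of
\eqref{eq:EHAE} whose ambiguities, including those at one loop, are regular. Fix $(g,h)$ with
$2g-2+h>0$. Then the field generated over $\CC(M)$ by the functions
$\partial_{i_1}\cdots\partial_{i_m}\F^{(g,h)}$ $(m\geq0)$ is
\[
\CC(M)(S^{IJ})\ \text{ if }h=0,\qquad \CC(M)(S^{IJ},\Delta^I)\ \text{ if }h>0 .
\]
The same holds in any holomorphic limit. In particular, for $h>0$, a $\CC(M)$-algebra which
contains $\F^{(g,h)}$ and is stable under the $\partial_i$ needs at least $(n+1)(n+4)/2$
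generators.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:relations} we may work with the polynomial $P=P^{(g,h)}$. Let $h>0$ and fix
$z_0\in M$. Let $A\subset\mathcal A_{z_0}$ be an affine Lagrangian subspace. Its parallel
transport is transverse to $F^2$ at a general point; otherwise, by Lemma \ref{lem:transport}, no
Lagrangian would be transverse to $F^2$. Substituting its coordinates into $P$ gives a
meromorphic germ $P_A$ at $z_0$. Write $A\sim A'$ if $P_A=P_{A'}$. By Lemma
\ref{lem:transport}, this equivalence relation is invariant under
$\bG=Sp(V_\CC)\ltimes V_\CC$.

Suppose that $A\sim A'$ and $A\neq A'$. If the directions $\Lambda,\Lambda'$ differ, take
$v\in\Lambda'\setminus\Lambda$; then $A+v\sim A'+v=A'\sim A$. So in any case two distinct
parallel subspaces are equivalent. As $\bG$ is transitive on such pairs, any two parallel
subspaces are equivalent. Then $P$ does not involve $\Delta^I$, contrary to Proposition
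\ref{prop:degree}.

Thus $P_A$ determines $A$. If $A$ is transverse to $F^2$ at $z_0$, the derivatives of $P_A$ at
$z_0$ are the values at $(z_0,A)$ of the polynomials $\partial_{i_1}\cdots\partial_{i_m}P$, by
Lemma \ref{lem:derivatives}. So these polynomials and $\CC[M]$ separate the points of
$\operatorname{Spec}\CC[M][S^{IJ},\Delta^I]$. Finitely many of them suffice, by the noetherian
property. An injective morphism of complex varieties is birational onto its image, and the claim
follows.

For $h=0$, use linear Lagrangian subspaces. The stabilizer of an equivalence class contains a
maximal parabolic subgroup of $Sp(V_\CC)$, so it equals this subgroup or the whole group. In the
latter case $P$ would have degree zero, contrary to Proposition \ref{prop:degree}. We conclude as
before.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The real quintic and $n_d^{(g,h)}$}

\subsection{The generators}
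Let $z$ be the usual coordinate of the mirror quintic family. Put $s=\sqrt z$,
$\delta=1-5^5z$ and $\partial_1=\theta=z\frac d{dz}$. Let $M$ be the $s$-line with the zeros of
$s\delta$ removed. As in \cite{KM}, we normalize $\Omega$ so that $C:=C_{111}=5/\delta$ and the
Picard--Fuchs operator is
\[
\mathcal D=\theta^4-5z\prod_{k=1}^4(5\theta+k)
=\theta^2\delta\,\theta^2-1250\,\theta z\,\theta-120z .
\]
Let $\nu$ be the normal function of Morrison--Walcher \cite{MW}. For a flat section $\ve_0$ of
$\mathcal A$, the function $\mathcal D\langle\Omega,\ve-\ve_0\rangle$ is a nonzero constant
multiple of $s$. We rescale as in \S\ref{sec:special} so that it is $\frac{15}4s$. The only
solution of $\mathcal D\cT=\frac{15}4s$ in $s\,\CC((z))$ is
\[
\cT=60\sum_{m\geq0}\frac{(7/2)_{5m}}{((3/2)_m)^5}\,z^{m+\frac12}.
\]

We have $\bG_V=Sp_4(\CC)$ by \cite{BH}. If $\nu$ were torsion, the equation for $\cT$ would have
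a solution in $\CC(s)$, whose odd part would be $\cT$. But $\cT$ is not rational, since its
coefficients are asymptotic to a constant times $5^{5m}m^{-2}$. So $M$ is not symmetric, $\nu$
is not torsion, and $\bG=Sp_4(\CC)\ltimes\CC^4$.

Take $\beta^1=C^{-1}\nabla_1\alpha_1$ and $\beta^0=250z\,\alpha_1-\nabla_1\beta^1$. Then
$\nabla_1\beta^0=-24z\,\alpha_0$. The form which makes this frame symplectic is flat and has
Yukawa coupling $C$. Since $\bG_V=Sp_4(\CC)$, it equals $\langle\ ,\ \rangle$. Modify $\ve$ by a
section of $F^2$ so that $\nabla_1\ve=\rho\,\alpha_0$. Then
$\mathcal D\langle\Omega,\ve-\ve_0\rangle=5\rho$, so $\rho=\frac34s$. Now $\Delta_{11}=-C\Delta^1$,
and \eqref{eq:der} reads
\begin{equation}\label{eq:quintic}
\begin{aligned}
\theta S^{11}&=C(S^{11})^2-2S^{01}-250z,&\qquad \theta\Delta^1&=CS^{11}\Delta^1-\Delta^0,\\
\theta S^{01}&=CS^{01}S^{11}-S^{00},& \theta\Delta^0&=CS^{01}\Delta^1+\tfrac34s,\\
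\theta S^{00}&=C(S^{01})^2+24z.
\end{aligned}
\end{equation}
By Theorem \ref{thm:minimal}, for rational ambiguities each $\F^{(g,h)}$ with $h>0$ and $w>0$
satisfies an algebraic differential equation in $\theta$ of order five over $\CC(z)$, and none of
lower order.

Konishi--Minabe use a larger ring $\mathcal I$, generated over $\CC(z)$ by
\begin{gather*}
A_1=\theta G_{z\bar z}/G_{z\bar z},\qquad B_k=e^K\theta^ke^{-K}\ \ (1\leq k\leq3),\qquad
Q_k=s\,\theta^k\cT\ \ (0\leq k\leq3),\\
R_1=s^{-1}Ce^KG_{z\bar z}^{-1}(\partial_{\bar z}+\partial_{\bar z}K)\overline{\cT},\qquad
R_2=s\,Ce^K\overline{\cT}.
\end{gather*}
The next result proves the assumption under which \cite[Lemma 12, Theorem 13]{KM} are derived.

\begin{proposition}\label{prop:KM}
These ten functions are algebraically independent over $\CC(z)$. The functions
$\partial_{\bar z}A_1$, $\partial_{\bar z}B_1$, $\partial_{\bar z}R_1$ are linearly independent over
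$\mathcal I$.
\end{proposition}

\begin{proof}
Let a prime denote $\partial_{\bar z}$. Put $\phi=e^{-K}$, $W=\phi\,\theta\phi'-\phi'\theta\phi$
and $V_1=A_1+2B_1+1$. Then $G_{z\bar z}=-W/(z\phi^2)$, and
\begin{gather*}
V_1=\frac{\theta W}W,\qquad
R_1=\frac{sC(\phi'\overline{\cT}-\phi\overline{\cT}{}')}{W},\qquad
R_2=\frac{sC\overline{\cT}}{\phi},\\
B_1'=\frac W{\phi^2},\qquad V_1'=-\frac{C\overline C}{\bar z^3}\,\frac{\phi^2}{W^2}.
\end{gather*}
The last formula is \eqref{eq:delbar}, since $V_1=-CS^{11}$. The functions $\phi,\phi',\phi''$ are
killed by $\mathcal D$. By Lemma \ref{lem:transport}, in any relation we may move
$(\cT,\phi,\phi',\phi'')$ by $Sp_4(\CC)\ltimes\CC^4$, while keeping the antiholomorphic functions
fixed.

Fix $z$ with $\cT(z)\neq0$. By Witt's theorem, $(\phi,\phi')$ can be moved to any pair of
independent orthogonal solutions. Orthogonality only determines $\theta^3\phi'$, when $\phi\neq0$.
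So the eleven numbers $\theta^k\cT,\theta^k\phi$ $(k\leq3)$ and $\theta^k\phi'$ $(k\leq2)$ take
generic values. They are rational functions of the ten generators and $W$. Hence these also take
generic values, which proves the first claim.

Suppose $aV_1'+bB_1'+cR_1'=0$ with $a,b,c\in\mathcal I$. The solutions $\phi,\phi',\phi''$ form a
basis of $\phi^\perp$. By Witt's theorem, some element of $\bG$ fixes $\cT,\phi,\phi'$ and sends
$\phi''$ to $\phi''+\phi$. It changes only $R_1'$, by $sC\phi\overline{\cT}/W\neq0$. So $c=0$.
Varying $W$ with the ten generators fixed then gives $a=b=0$.
\end{proof}

\subsection{Holomorphic ambiguity and integrality}
Let $\omega_0=\sum_m\frac{(5m)!}{m!^5}z^m$ and $\omega_1=\omega_0\log z+770z+\cdots$ be the first
two periods. Put $t=\omega_1/\omega_0$ and $q=e^t$. Then $q\in z+z^2\ZZ[[z]]$ \cite{LY}. The limit
$\bar z\to0$ of \cite[\S4]{KM} is the holomorphic limit with $\ell=\CC\omega_0$,
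$\Lambda=\CC\omega_0+\CC\omega_1$ and $A=\cT+\Lambda$. By \eqref{eq:frame}, its coordinates satisfy
\begin{equation}\label{eq:limit}
\begin{split}
\theta^2+CS^{11}\theta+CS^{01}&=\omega_0(\theta t)^2\,\partial_t^2\circ\omega_0^{-1},\\
-C\Delta^1&=\omega_0(\theta t)^2\,\partial_t^2(\cT/\omega_0).
\end{split}
\end{equation}

As in \cite{KM}, take $N=1$ and $f_1^{(0,2)}=75z/(2\delta)$. For $h\geq3$, let
$f^{(0,h)}\in s^h\CC(z)$ be any rational function without a pole at $s=0$. Put
$F_A^{(0,1)}=\cT/\omega_0$, and let $F_A^{(0,h)}$ be the limit of $\omega_0^{h-2}P^{(0,h)}$ for
$h\geq3$. The multiple cover formula of \cite{Wa2,KM} defines $n_d^{(0,h)}$ by
\begin{equation}\label{eq:BPS}
F_A^{(0,h)}=c_h+\sum_{d>0}\ \sum_{k>0\text{ odd}}n_d^{(0,h)}k^{h-3}q^{kd/2},
\end{equation}
where $c_h$ is a constant. By parity, $d\equiv h$ modulo $2$, and $c_h=0$ for odd $h$.

Fix a prime $p\geq7$ and an extension of the $p$-adic valuation to $\CC$. We call a power series in
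$s$ \emph{integral} if its coefficients lie in the valuation ring. It is the same to ask this of its
expansion in $q^{1/2}$. A rational function is integral if its expansion at $s=0$ is an integral
power series. By Gauss's lemma, its reduction is then rational, of no larger degree.

\begin{lemma}\label{lem:denominator}
Let $3\leq h\leq p$, and suppose that $f^{(0,h')}$ is integral for $3\leq h'<h$. If $h<p$, then
$P^{(0,h)}-f^{(0,h)}$ has integral coefficients. If $h=p$, then
\[
P^{(0,p)}-f^{(0,p)}+\frac{\psi_p}{p!}(\Delta^1)^p
\]
has integral coefficients, where $\psi_p\in\ZZ[z,C]$ has degree $O(p)$ and $\psi_p=2875z+O(z^2)$.
\end{lemma}

\begin{proof}
By induction, $dP^{(0,h)}=\Theta^{(0,h)}$ has integral coefficients. So a monomial of $P^{(0,h)}$ has
an integral coefficient as soon as one of its exponents is prime to $p$.

The derivation $\theta$ raises the degree in the $S^{IJ}$ by at most one. By \eqref{eq:Theta} and
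induction, $P^{(0,h)}$ has degree at most $h-3$ in them. Next, we have $\Xi=0$ in the proof of Lemma
\ref{lem:closed}, so $\partial\Phi^{(0,h)}/\partial\Delta^I=-\pp_I\Phi^{(0,h-1)}$. Hence $P^{(0,h)}$ has
degree at most $h$ in the $\Delta^I$, and its part of degree $h$ is
\[
\frac{(-1)^h}{h!}P^{(0,0)}_{I_1\dots I_h}\Delta^{I_1}\cdots\Delta^{I_h}.
\]
Apart from the constant term, only $(\Delta^0)^p$ and $(\Delta^1)^p$ remain, for $h=p$. The first does not
occur, since $P^{(0,0)}_{0\dots0}=0$ by \eqref{eq:recursion}.

Let $Y_m=P^{(0,0)}_{1\dots1}$ with $m$ indices, and $\psi_p=Y_p|_{S=0}$. By \eqref{eq:recursion},
$Y_2=0$, $Y_3=C$ and
\[
Y_{m+1}=\theta Y_m+mCS^{11}Y_m-m(m-3)CS^{01}Y_{m-1}\qquad(m\geq3).
\]
As $\theta C=625zC^2$, we see that $Y_m\in\ZZ[z,C,S^{IJ}]$ has degree at most $2m$. Expand $C$ in $z$ and
work modulo the square of the ideal $(z,S^{IJ})$. Then \eqref{eq:quintic} gives
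\[
Y_4\equiv15625z+75S^{11},\quad Y_5\equiv-3125z-250S^{01},\quad Y_6\equiv-3125z+250S^{00},
\]
and $Y_m\equiv2875z$ for $m\geq7$.
\end{proof}

\begin{theorem}\label{thm:BPS}
1. Whatever the rational functions $f^{(0,h)}$ are, the numbers $n_d^{(0,h)}$ with
$h\in\{1,3,4,5,6,7\}$ do not all lie in $\ZZ_{(7)}$. In particular, they are not all integers.
\\
2. Suppose that $c_h=0$ for all $h$ and that $f^{(0,h)}$ has degree $O(h)$. Then, for every
sufficiently large prime $p$, the numbers $n_d^{(0,h)}$ with $h\in\{1,3,4,\dots,p\}$ do not all lie in
$\ZZ_{(p)}$.
\end{theorem}

\begin{proof}
Suppose that these numbers lie in $\ZZ_{(p)}$, where $p=7$ in part 1 and $p>23$ in part 2. By
\eqref{eq:BPS}, $\partial_t^2F_A^{(0,1)}$ is integral, and so is $F_A^{(0,h)}-c_h$ for $3\leq h\leq p$.
By \eqref{eq:limit} and \eqref{eq:quintic}, the limits of the five generators lie in $\ZZ_{(p)}[[s]]$.

We show by induction that $f^{(0,h)}$ is integral for $3\leq h<p$. By Lemma \ref{lem:denominator},
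$f^{(0,h)}-c_h\omega_0^{2-h}$ is integral. This settles the case $c_h=0$. If $p=7$ and $c_h$ were not
integral, the reduction of $\omega_0^{2-h}$ would equal that of $f^{(0,h)}/c_h$, and would be rational.
But $\omega_0^{-6}\equiv1+z$ by \eqref{eq:Hasse} below, and $(1+z)^{h-2}$ is not a sixth power of a
rational function. So $f^{(0,h)}$ is integral.

Now apply Lemma \ref{lem:denominator} with $h=p$. It shows that $pf^{(0,p)}$ is integral, and that in the
residue field
\begin{equation}\label{eq:congruence}
pf^{(0,p)}\equiv-\psi_p\,\Delta^1(s)^p\equiv-\psi_p\,\Delta^1(s^p).
\end{equation}
Since $2875=5^3\cdot23$, the reduction of $\psi_p$ is not zero. Hence $\Delta^1$ is a rational function
modulo $p$. For $p=7$ this contradicts Lemma \ref{lem:seven}.

In part 2, \eqref{eq:congruence} also bounds the degree of $\Delta^1$ modulo $p$, independently of $p$.
Suppose that this happens for infinitely many $p$. Then the Hankel determinants of the coefficients of
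$\Delta^1$, beyond a fixed size, vanish modulo infinitely many primes, and so they vanish. Thus $\Delta^1$
is rational, contrary to Theorem \ref{thm:relations}.
\end{proof}

\begin{remark}
The ambiguity in \cite{KM} is the value of $P^{(0,h)}$ at $\Delta^I=0$ and at fixed
$S^{IJ}\in\mathbb Q(z)$, regular at $z=0$, instead of $S^{IJ}=0$. This does not affect rationality. By
Lemma \ref{lem:denominator}, it does not affect \eqref{eq:congruence} for large $p$. So part 1 applies to
the ansatz of \cite[\S2.5]{KM}, and part 2 applies under their condition (i) in \cite[\S4]{KM}. The
theorem does not concern the sums over all worldsheets of a given Euler characteristic, whose
integrality is proposed in \cite{Wa3}.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\appendix
\section{$\Delta^1$ modulo $7$}

We work in $\mathbb F_7[[s]]$ with the holomorphic limit \eqref{eq:limit}. Put
\[
u=1+z,\qquad H=1+2z+3z^3,\qquad W=\omega_0^2\,\theta t .
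\]
The Cartier operator is $\Car(\sum a_ms^m\frac{ds}s)=\sum a_{7m}s^m\frac{ds}s$. It does not depend on the
local parameter, and $\Car(f^7\eta)=f\Car\eta$. We first show that
\begin{equation}\label{eq:Hasse}
\omega_0=u\,\omega_0^7,\qquad W=H\,W^7 .
\end{equation}
The first identity is Lucas's congruence for $(5m)!/m!^5$.

For the second, we use the standard factorization
\[
\mathcal D=5\,\omega_0^{-1}(\theta t)\,\partial_t^2\circ C_{ttt}^{-1}\,\partial_t^2\circ\omega_0^{-1},
\qquad C_{ttt}=\frac{C}{\omega_0^2(\theta t)^3}=5+O(q).
\]
A direct substitution shows that $\mathcal D$ kills $f=u\log z+3z^2$ modulo $7$, and that
$\theta(f/u)=H/u^2$. So $k=\partial_t(f/\omega_0)=\omega_0^7H/W$ satisfies
$\partial_t^2(C_{ttt}^{-1}\partial_tk)=0$. As $\partial_t=q\frac d{dq}$, we get
$\partial_tk\in C_{ttt}\,\mathbb F_7[[q^7]]$. No exponent of $q$ in $\partial_tk$ is divisible by $7$. Looking
at the lowest term, we find $\partial_tk=0$. Hence $W=HW_1^7$ for some series $W_1$. The form
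\[
\frac{dq}q=\frac W{\omega_0^2}\frac{dz}z=\Big(\frac{W_1}{u\,\omega_0^2}\Big)^7Hu^5\,\frac{dz}z
\]
is fixed by $\Car$, and $\Car(Hu^5\frac{dz}z)=u\frac{dz}z$. Therefore $W_1=W$.

\begin{lemma}\label{lem:seven}
Suppose that all $n_d^{(0,1)}$ lie in $\ZZ_{(7)}$. Then $\Delta^1$ modulo $7$ is not a rational function of
$s$.
\end{lemma}

\begin{proof}
Put $T=\partial_t^2F_A^{(0,1)}$ and $\eta=C\Delta^1\frac{dz}z$. For odd $m$, the coefficient of $q^{m/2}$ in
$T$ is $\frac14\sum_{d\mid m}d^2n_d^{(0,1)}$. Modulo $7$ it does not change when $m$ is replaced by $7m$. So
$\Car$ fixes $T\frac{dq}q=-(\omega_0/W)\eta$. By \eqref{eq:Hasse}, this means
\[
\Car\Big(\frac uH\,\eta\Big)=\eta .
\]
Suppose that $\Delta^1$ is rational. At a point of the projective $s$-line, let $e=1+\ord\eta$. The last
equation gives $7e\geq e+\ord(u/H)$. At finite points $\ord(u/H)\geq-3$, so $e\geq0$. At infinity
$\ord(u/H)=4$, so $e\geq1$. Hence $\Delta^1$ has at most simple poles, including at infinity.

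By \eqref{eq:limit} and \eqref{eq:Hasse}, $CS^{11}=-\theta W/W=-\theta H/H$. The operator in
\eqref{eq:limit} kills $u$, which gives $CS^{01}=-z(1-z+z^2)/H$. By \eqref{eq:quintic},
\[
\theta^2\Delta^1-\theta(CS^{11}\Delta^1)+CS^{01}\Delta^1=-\tfrac34s .
\]
A simple pole of $\Delta^1$ at a finite point with $sH\neq0$ would give a triple pole on the left. Also
$\Delta^1\in s\,\mathbb F_7[[z]]$. So $H\Delta^1/s$ is a polynomial in $z$ of degree at most $3$.

On the other hand, for $d=1,3,5,7,9$ the numbers $\frac12n_d^{(0,1)}$ are \cite[Table 1]{Wa1}
\[
30,\quad 1530,\quad 1088250,\quad 975996780,\quad 1073087762700 .
\]
Modulo $7$ we have $\theta t=H/u^2+O(z^7)$, so $q=z+3z^3+4z^4+4z^5+\cdots$. Therefore
\begin{align*}
T&=q^{1/2}(1+5q+5q^2+q^3+2q^4+\cdots)\\
&=s\,(1+5z+3z^2+z^3+3z^4+\cdots).
\end{align*}
By \eqref{eq:limit} and \eqref{eq:Hasse}, $H\Delta^1=4\big(\delta H^3u^{-3}+O(z^7)\big)T$. Since
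$\delta H^3u^{-3}=1+5z^2+5z^4+\cdots$, we obtain
\[
H\Delta^1/s=4+6z+4z^2+6z^3+z^4+\cdots .
\]
The coefficient of $z^4$ is not zero, which is a contradiction.
\end{proof}

\end{document}
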